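\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\widehat{\Phi}}
\newcommand{\ps}{\widehat{\Psi}}
\newcommand{\KA}{{\cal K}_A}
\newcommand{\KB}{{\cal K}_B}
\newenvironment{pf}{\noindent{\it Proof.}\quad}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A Single Recurrence for Non-Symmetric Jack Polynomials\\[2mm]
and Dunkl's Integral Kernels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

\begin{quote}
We give a short proof of the theorem of Baker and Forrester which expands
the type $A$ Dunkl kernel in non-symmetric Jack polynomials, and of its
type $B$ companion. One Dunkl operator, applied at the last non-zero part
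of a composition, removes one node from the diagram. The constant it
produces is found from a single linear equation, and it contains one
factor from each of the three products in the expansion. The action of
the elementary transpositions on the Jack polynomials is never used, and
neither is a raising formula or a second basis.
\end{quote}

\section{Introduction}

The Calogero-Sutherland model with exchange terms is diagonalized by the
non-symmetric Jack polynomials $E_\eta(x)$ of Opdam \cite{O}, where
$x=(x_1,\dots,x_n)$ and $\eta\in\mathbb N^n$. They are conveniently
specified in terms of the type $A$ Dunkl operators and the Cherednik
operators
\begin{equation}\label{ops}
T_i=\frac{\partial}{\partial x_i}
 +\frac1\al\sum_{p\ne i}\frac{1-s_{ip}}{x_i-x_p},\qquad
\xi_i=\al x_iT_i+1-n+\sum_{p>i}s_{ip}.
\end{equation}
Here $s_{ip}$ swaps $x_i$ and $x_p$, and we abbreviate $s_{i,i+1}$ to
$s_i$. The polynomial $E_\eta$ is homogeneous of degree
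$|\eta|=\sum_i\eta_i$ and is characterized by \cite{O,KS}
\begin{equation}\label{defE}
E_\eta=x^\eta+\sum_{\nu\prec\eta}a_{\eta\nu}x^\nu,\qquad
\xi_iE_\eta=\bar\eta_iE_\eta,\qquad \bar\eta_i=\al\eta_i-l'_i,
\end{equation}
where
\[
l'_i=\#\{k<i\mid\eta_k\ge\eta_i\}+\#\{k>i\mid\eta_k>\eta_i\}.
\]
The partial order $\prec$ compares compositions of equal degree by
dominance of their decreasing rearrangements, and then by dominance of
the compositions themselves. Each $\xi_i$ is triangular on monomials for
this order. We take $\al$ to be an indeterminate, and specialize it at the
end of Section 3.

The main theorem of Baker and Forrester \cite[Theorem 3.8]{BF} says that
an explicit series
\[
\KA(x;y)=\sum_\eta\al^{|\eta|}\frac{d_\eta}{d'_\eta e_\eta}\,
E_\eta(x)E_\eta(y),
\]
in which $d_\eta,d'_\eta,e_\eta$ are products over the diagram of $\eta$,
satisfies the equations of Dunkl's kernel \cite{D91}, in particular
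$T_i^{(y)}\KA=x_i\KA$. They give a similar series $\KB$ in type $B$
\cite[Theorem 4.6]{BF}. These kernels supply the generating functions for
the non-symmetric Hermite and Laguerre polynomials respectively.

The proof in \cite{BF} connects compositions by two kinds of move, the
transpositions $s_i$ and the cyclic raising operator of Knop and Sahi
\cite{KS}. It needs the effect of each move on $E_\eta$, the effect of
each move on the three products \cite{S}, and a lowering operator. The
theorem amounts to a formula for the norm of $E_\eta$ under Dunkl's
pairing, and the shortest route known to us is to compute that norm by
induction over the same two moves, as in \cite{D12,G}. Another approach
\cite{D98} passes through the basis $p_\eta$ defined by a Cauchy-type
generating function, and also uses the transpositions.

Our proof has only one move. If $\eta_m$ is the last non-zero part of
$\eta$, put
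\begin{equation}\label{star}
\eta^*=(\eta_m-1,\eta_1,\dots,\eta_{m-1},0,\dots,0).
\end{equation}
We show directly from (\ref{defE}) that
\begin{equation}\label{key}
s_1\cdots s_{m-1}T_m\,E_\eta
=\frac{(\bar\eta_m+m-1)(\bar\eta_m+n)}{\al\,(\bar\eta_m+m)}\,E_{\eta^*}.
\end{equation}
The three linear factors are the ones lost by $d'_\eta$, $e_\eta$ and
$d_\eta$ on passing to $\eta^*$. Iterating (\ref{key}) gives the norm, and
the theorem follows.

The move (\ref{star}) and its effect on arms and legs are due to Knop and
Sahi \cite[Theorem 4.6]{KS}, whose raising recursion along it is deduced
from the two moves above. The closest earlier result is that of Dunkl
\cite[Lemma 1 and Theorem 1]{D04}. He obtains the analogue of (\ref{key})
for the Jack polynomials which are monic in the basis $p_\eta$, using the
explicit action of $T_m$ on that basis, and the commutation argument of
our Lemma \ref{comm} is his. Formula (\ref{key}) follows from his theorem
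and the known ratio of the two normalizations. But that ratio is
$d_\eta/d'_\eta$, so the hook products then have to be established
separately. What we add is the proof of Proposition \ref{low}, which
obtains both the vanishing of $T_pE_\eta$ for $p>m$ and the whole constant
in (\ref{key}) from the eigenvalue equations. The passage from norms to
kernels is standard \cite{D91,R}.

Apart from the defining properties of $E_\eta$ just recalled, the only
result we quote is that the Dunkl operators of a finite reflection group
commute \cite{D89}. Section 2 proves (\ref{key}), Section 3 deduces the
theorem for $\KA$, and Section 4 does the same for $\KB$.

\section{The Jack case}

The diagram of $\eta$ consists of the nodes $s=(i,j)$ with
$1\le j\le\eta_i$. The arm and leg lengths of $s$ are $a(s)=\eta_i-j$ and
\[
l(s)=\#\{k>i\mid j\le\eta_k\le\eta_i\}
    +\#\{k<i\mid j\le\eta_k+1\le\eta_i\}.
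\]
As in \cite{S,BF}, set
\[
d'_\eta=\prod_{s}\big(\al(a(s)+1)+l(s)\big),\qquad
d_\eta=\prod_{s}\big(\al(a(s)+1)+l(s)+1\big),
\]
\[
[c]_\eta=\prod_{(i,j)}\big(c+j-1-l'_i/\al\big),\qquad
e_\eta=\al^{|\eta|}[1+n/\al]_\eta ,
\]
all products being over the diagram.

\begin{lemma}\label{hooks}
If $\eta_m$ is the last non-zero part of $\eta$, we have
\[
\frac{d_\eta}{d_{\eta^*}}=\bar\eta_m+m,\qquad
\frac{d'_\eta}{d'_{\eta^*}}=\bar\eta_m+m-1,\qquad
\frac{[c]_\eta}{[c]_{\eta^*}}=c-1+\frac{\bar\eta_m}{\al},\qquad
\frac{e_\eta}{e_{\eta^*}}=\bar\eta_m+n.
\]
\end{lemma}

\begin{pf}
Row $m$ is shortened by one node and moved to the top. The empty rows
below it play no part, so we need only compare it with a row $i<m$. Both
before and after the move, it counts towards $l$ at the $j$th node of
that row exactly when $j\le\eta_m\le\eta_i$, and towards $l'$ of that row
exactly when $\eta_m>\eta_i$. Conversely, row $i$ counts towards $l(m,j)$
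before and $l(1,j-1)$ after exactly when $j-1\le\eta_i<\eta_m$, and
towards $l'_m$ before and $l'_1$ after exactly when $\eta_i\ge\eta_m$.

Thus $d_\eta$ and $d'_\eta$ lose only the factor at the node $(m,1)$,
where $a(s)+1=\eta_m$ and $l(s)=m-1-l'_m$, while $[c]_\eta$ loses only the
factor at $(m,\eta_m)$.
\end{pf}

\subsection{The operators $\ph_m$}

A permutation $w$ acts by $x_i\mapsto x_{w(i)}$. It is immediate from
(\ref{ops}) that $wT_i=T_{w(i)}w$ and that
\begin{equation}\label{Tx}
[T_i,x_i]=1+\frac1\al\sum_{p\ne i}s_{ip},\qquad
[T_i,x_j]=-\frac1\al s_{ij}\quad(i\ne j).
\end{equation}
In particular $\al T_1x_1+1-n=\xi_1+\al$. Let $w_m=s_1\cdots s_{m-1}$ be
the cycle $1\mapsto2\mapsto\cdots\mapsto m\mapsto1$, and define
\[
\ph_m=w_mT_m=T_1w_m\qquad(1\le m\le n).
\]

\begin{lemma}\label{comm}
We have
\[
\ph_m\,\xi_i=\xi_{i+1}\,\ph_m\quad(i<m),\qquad
\ph_m\,\xi_m=(\xi_1+\al)\,\ph_m+w_m\sum_{p>m}s_{mp}T_p .
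\]
\end{lemma}

\begin{pf}
For $i<m$ we have $T_m\,\al x_iT_i=\al x_iT_iT_m-s_{im}T_i$ and
$T_ms_{im}=s_{im}T_i$, so that
\[
T_m\xi_i=\Big(\al x_iT_i+1-n+\sum_{p>i,\ p\ne m}s_{ip}\Big)T_m .
\]
Also
\[
T_m\xi_m=\big(\al T_mx_m+1-n\big)T_m+\sum_{p>m}s_{mp}T_p .
\]
Conjugation by $w_m$ turns the two bracketed operators into $\xi_{i+1}$
and $\xi_1+\al$.
\end{pf}

\subsection{Calculation of $\ph_mE_\eta$}

By (\ref{defE}) the $E_\nu$ form a basis of the polynomials, and $\nu_i$
is the coefficient of $\al$ in the eigenvalue $\bar\nu_i$. So if
$\xi_ig=(k\al+b)g$ with integers $k$ and $b$, only those $E_\nu$ with
$\nu_i=k$ can occur in $g$.

\begin{prop}\label{low}
Suppose $\eta_p=0$ for all $p>m$. If $\eta_m=0$ then $T_mE_\eta=0$. If
$\eta_m>0$ then
\[
\ph_mE_\eta=C_\eta E_{\eta^*},\qquad
C_\eta=\frac{(\bar\eta_m+m-1)(\bar\eta_m+n)}{\al\,(\bar\eta_m+m)}.
\]
\end{prop}

\begin{pf}
By downward induction on $m$ we may assume $T_pE_\eta=0$ for $p>m$; for
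$m=n$ there is nothing to assume. Lemma \ref{comm} then shows that
$g=\ph_mE_\eta$ satisfies
\begin{equation}\label{eig}
\xi_1g=(\bar\eta_m-\al)g,\qquad \xi_{i+1}g=\bar\eta_ig\quad(i<m).
\end{equation}
Hence any $E_\nu$ occurring in $g$ has
$(\nu_1,\dots,\nu_m)=(\eta_m-1,\eta_1,\dots,\eta_{m-1})$. If $\eta_m=0$
there is no such $\nu$, and $g=0$. Otherwise $|\nu|=|\eta|-1$ forces
$\nu=\eta^*$, so $g=CE_{\eta^*}$ for some constant $C$.

To find $C$, put $D=\bar\eta_m+m$, $r=n-m$ and $S=\sum_{p>m}s_{mp}$. The
eigenvalue equation for $\xi_m$ reads
\begin{equation}\label{h}
h:=\al x_mT_mE_\eta=(D+r-1-S)E_\eta .
\end{equation}
Write $\langle f\rangle$ for the coefficient of $x^\eta$ in $f$. Since
$x_mw_m^{-1}x^{\eta^*}=x^\eta$, we have $\langle h\rangle=\al C$. The
monomial $x^\eta$ contains no $x_p$ with $p>m$, and this has two
consequences. First, $\langle Sh\rangle=0$, because $s_{mp}h$ is
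divisible by $x_p$. Second,
\[
\langle S^2f\rangle=r\langle f\rangle+(r-1)\langle Sf\rangle
\quad\mbox{for every }f,
\]
because for distinct $p,k>m$ we have $s_{mp}s_{mk}=s_{pk}s_{mp}$, and
$s_{pk}$ fixes $x^\eta$. Applying $S$ to (\ref{h}) therefore gives
\[
0=(D+r-1)\langle SE_\eta\rangle-r-(r-1)\langle SE_\eta\rangle
 =D\langle SE_\eta\rangle-r .
\]
Substituting back in (\ref{h}), we obtain
\[
\al C=D+r-1-\frac rD=\frac{(D-1)(D+r)}{D},
\]
which is the stated value.
\end{pf}

Although it is not needed below, Sahi's evaluation
$E_\eta(1^n)=e_\eta/d_\eta$ \cite{S} is also contained in (\ref{h}).
Setting $x=1^n$ there gives $(D-1)E_\eta(1^n)=\al C_\eta E_{\eta^*}(1^n)$,
and Lemma \ref{hooks} completes the induction.

\section{The Hermite case}

Dunkl's pairing \cite{D91} on polynomials is
\[
[f,g]_A=f(T_1,\dots,T_n)\,g\,\big|_{x=0}.
\]
From the definition, $[wf,wg]_A=[f,g]_A$ for every permutation $w$, and
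$[x_if,g]_A=[f,T_ig]_A$. The following property is also well known.

\begin{lemma}\label{adj}
We have $[f,x_ig]_A=[T_if,g]_A$. Consequently $x_iT_i$ and $\xi_i$ are
self-adjoint.
\end{lemma}

\begin{pf}
Both sides vanish when $f$ is constant. By (\ref{Tx}) the commutator
$c_{ij}=[T_i,x_j]$ is self-adjoint and equal to $c_{ji}$. So if the
identity holds for $f$, it holds for $x_jf$:
\[
[x_jf,x_ig]_A=[f,(x_iT_j+c_{ji})g]_A=[(x_jT_i+c_{ij})f,g]_A
=[T_ix_jf,g]_A .
\]
Finally, $[x_iT_if,g]_A=[T_if,T_ig]_A=[f,x_iT_ig]_A$.
\end{pf}

\begin{prop}\label{norm}
We have $[E_\nu,E_\eta]_A=\delta_{\nu,\eta}N_\eta$, where
$N_\eta=\al^{-|\eta|}d'_\eta e_\eta/d_\eta$.
\end{prop}

\begin{pf}
Orthogonality holds because the $\xi_i$ are self-adjoint and
$\bar\nu\ne\bar\eta$ for $\nu\ne\eta$. Since $E_\eta-x^\eta$ is a
combination of the $E_\nu$ with $\nu\prec\eta$, it follows that
$[E_\eta,E_\eta]_A=[x^\eta,E_\eta]_A$. This equals $1$ for $\eta=0$.
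Otherwise, by Proposition \ref{low},
\[
[x^\eta,E_\eta]_A=[x_mw_m^{-1}x^{\eta^*},E_\eta]_A
=[x^{\eta^*},\ph_mE_\eta]_A=C_\eta\,[x^{\eta^*},E_{\eta^*}]_A ,
\]
and $C_\eta=N_\eta/N_{\eta^*}$ by Lemma \ref{hooks}.
\end{pf}

\subsection{The integral kernel}

Let $\Phi=x_ns_{n-1}\cdots s_1$ and $\ph=T_1s_1\cdots s_{n-1}$. A
superscript on an operator indicates the variables on which it acts. The
identities below are understood degree by degree.

\begin{thm}[{\cite[Theorem 3.8]{BF}}]\label{main}
The series
\[
\KA(x;y)=\sum_\eta\al^{|\eta|}\frac{d_\eta}{d'_\eta e_\eta}\,
E_\eta(x)E_\eta(y)
\]
satisfies
\[
(a)\ \ s_i^{(y)}\KA=s_i^{(x)}\KA,\qquad
(b)\ \ \ph^{(y)}\KA=\Phi^{(x)}\KA,\qquad
(c)\ \ T_i^{(y)}\KA=x_i\,\KA .
\]
\end{thm}

\begin{pf}
Take all pairings in the variables $y$. By Proposition \ref{norm} the
pairing is non-degenerate in each degree, and $[f,\KA]_A=f(x)$ for every
polynomial $f$, as one sees on the basis $f=E_\nu$. Suppose that operators
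$P$ and $Q$ satisfy $[f,Pg]_A=[Qf,g]_A$ for all $f$ and $g$. Then
\[
[f,P^{(y)}\KA]_A=[Qf,\KA]_A=(Qf)(x)=[f,Q^{(x)}\KA]_A
\]
for all $f$, and so $P^{(y)}\KA=Q^{(x)}\KA$. Since $\ph=T_1w_n$ and
$\Phi=w_n^{-1}x_1$, this applies to $(P,Q)=(s_i,s_i)$, $(\ph,\Phi)$ and
$(T_i,x_i)$.
\end{pf}

We close this section with two routine remarks, which show that the
theorem holds as an identity between entire functions for each real
$\al>0$.

First, $E_\eta$ has no pole at such an $\al$. Indeed the vector $\bar\nu$
still determines $\nu$, because $l'_i=\#\{k\mid\bar\nu_k>\bar\nu_i\}$.
Each $a_{\eta\nu}$ can therefore be found from the triangular system
(\ref{defE}) by dividing by some $\bar\eta_i-\bar\nu_i$ which does not
vanish there. Clearly also $0<N_\eta<\infty$.

Second, the series converges, by the usual maximum argument for Dunkl
kernels. Let $K_k$ be the sum of the terms with $|\eta|=k$. By (c),
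\[
(x\cdot y)K_{k-1}=\sum_iy_iT_i^{(y)}K_k
=kK_k+\frac1\al\sum_{i<j}\big(1-s_{ij}^{(y)}\big)K_k .
\]
Fix $x$ and choose $y$ to maximize $|K_k|$ on the unit sphere of
$\mathbb C^n$. After multiplication by $\overline{K_k}$, every term of the
last sum has non-negative real part, so $k|K_k|\le\|x\|\,|K_{k-1}|$ at
this point. By induction $|K_k(x;y)|\le\|x\|^k\|y\|^k/k!$ everywhere.
Applying this to $K_k(x;\bar x)=\sum_{|\eta|=k}|E_\eta(x)|^2/N_\eta$ and
using the Cauchy-Schwarz inequality, we see that $\KA$ converges
absolutely and locally uniformly.

\section{The Laguerre case}

Let $\sigma_i$ change the sign of $x_i$, and let $a$ be a further
indeterminate. The type $B$ Dunkl operators are
\[
T_i^{(B)}=\frac{\partial}{\partial x_i}
+\frac1\al\sum_{p\ne i}\Big(\frac{1-s_{ip}}{x_i-x_p}
+\frac{1-\sigma_i\sigma_ps_{ip}}{x_i+x_p}\Big)
+\frac{a+1/2}{x_i}(1-\sigma_i).
\]
Put $u_i=x_i^2$, and let $\hat T_i$ and $\hat\xi_i$ be the operators
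(\ref{ops}) in the variables $u$. If $g$ is a polynomial in $u$, bringing
each pair of fractions to the denominator $u_i-u_p$ gives
\[
T_i^{(B)}g=2x_i\hat T_ig,\qquad
T_i^{(B)}(x_ig)=2(\hat T_iu_i+a)g .
\]
Thus on polynomials in $u$ we have
\begin{equation}\label{B}
x_iT_i^{(B)}=2u_i\hat T_i,\qquad
B_i:=\tfrac14\big(T_i^{(B)}\big)^2=(\hat T_iu_i+a)\hat T_i .
\end{equation}
For such polynomials define $[f,g]_B=f(B_1,\dots,B_n)\,g\,|_{u=0}$, and
write $q=1+(n-1)/\al$.

\begin{prop}\label{normB}
We have $[E_\nu,E_\eta]_B=\delta_{\nu,\eta}\,[a+q]_\eta N_\eta$.
\end{prop}

\begin{pf}
The commutators $[T_i^{(B)},x_j]$ are equal to
\[
\frac1\al(\sigma_i\sigma_js_{ij}-s_{ij})\quad(i\ne j),\qquad
1+\frac1\al\sum_{p\ne i}(s_{ip}+\sigma_i\sigma_ps_{ip})+(2a+1)\sigma_i
\quad(i=j).
\]
They are symmetric in $i,j$ and are combinations of the identity and
reflections. The pairing $f(T^{(B)})g|_{x=0}$ is invariant under signed
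permutations, so the proof of Lemma \ref{adj} shows that $x_iT_i^{(B)}$ is
self-adjoint for it. On polynomials of degree $k$ in $u$ this pairing is
$4^k[\cdot,\cdot]_B$. By (\ref{B}) the $\hat\xi_i$ are therefore
self-adjoint for $[\cdot,\cdot]_B$, and the $E_\eta(u)$ are orthogonal.

Next, $w_mB_m=(\hat T_1u_1+a)\,w_m\hat T_m$ and
$\al\hat T_1u_1=\hat\xi_1+\al+n-1$. Hence (\ref{eig}), Proposition
\ref{low} and Lemma \ref{hooks} give
\[
w_mB_m\,E_\eta(u)
=\Big(a+\frac{\bar\eta_m+n-1}{\al}\Big)C_\eta\,E_{\eta^*}(u)
=\frac{[a+q]_\eta}{[a+q]_{\eta^*}}\,C_\eta\,E_{\eta^*}(u),
\]
where $\eta_m$ is the last non-zero part of $\eta$. The induction of
Proposition \ref{norm} now applies with $u_m$ and $B_m$ in place of $x_m$
and $T_m$.
\end{pf}

Let $\Psi=x_n^2s_{n-1}\cdots s_1$ and $\ps=B_1s_1\cdots s_{n-1}$.

\begin{thm}[{\cite[Theorem 4.6]{BF}}]
The series
\[
\KB(x^2;y^2)=\sum_\eta\frac{\al^{|\eta|}}{[a+q]_\eta}\,
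\frac{d_\eta}{d'_\eta e_\eta}\,E_\eta(x^2)E_\eta(y^2)
\]
satisfies
\[
(a)\ \ s_i^{(y)}\KB=s_i^{(x)}\KB,\qquad
(b)\ \ \ps^{(y)}\KB=\Psi^{(x)}\KB,\qquad
(c)\ \ B_i^{(y)}\KB=x_i^2\,\KB .
\]
\end{thm}

\begin{pf}
By Proposition \ref{normB}, $\KB$ is the reproducing kernel of
$[\cdot,\cdot]_B$. The proof of Theorem \ref{main} applies with
$(P,Q)=(s_i,s_i)$, $(\ps,\Psi)$ and $(B_i,u_i)$.
\end{pf}

For $\al>0$ and $a>-1$, the factor of $[a+q]_\eta$ at the node $(i,j)$ is
at least $a+j$. Hence $[a+q]_\eta\ge\min(1,a+1)^n$, and $\KB$ is entire by
comparison with $\KA$.

\end{document}
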